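# Flexible Network Design below the Ratio 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** In flexible network design we look for a smallest spanning subgraph that stays connected when an element marked *unsafe* fails. The best known approximation ratios are $11/7$ when vertices fail and about $10/7$ when edges fail. We give one self-contained algorithm with ratio $4/3$ for both problems. Combining it with algorithms for classical 2-connectivity lowers the ratios to $1.332$ and $1.327$, respectively. For $k$ simultaneous edge failures we improve the ratio from $1+O(1/\sqrt k)$ to $1+3/(k+1)$. This dependence on $k$ is optimal up to the constant unless P = NP.

## 1 Introduction

A network that must survive one failure should be 2-edge-connected or 2-vertex-connected, depending on what can fail. The problems of finding such a spanning subgraph with the fewest edges are known as 2ECSS and 2VCSS. For 2ECSS, the ratio $4/3$ [16] has been lowered to $5/4$ [3] and then slightly further [11]. For 2VCSS, the ratio $4/3$ [4] has recently been lowered to $21/16+\varepsilon$ [13].

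Adjiashvili, Hommelsheim and Mühlenthaler [1] proposed a model in which only some of the edges can fail. Its vertex version is due to Bansal et al. [2].

**Definition 1 (FGC and $k$-FGC).** The input is a graph $G=(V,E)$ in which each edge is safe or unsafe. In $k$-FGC we seek a smallest $F\subseteq E$ such that $(V,F)$ is connected after the deletion of any set of at most $k$ unsafe edges. *Flexible Graph Connectivity* (FGC) is the case $k=1$.

**Definition 2 (FVC).** In *Flexible Vertex Connectivity*, each vertex is safe or unsafe. We seek a smallest $F\subseteq E$ such that $(V,F)$ is connected and all its cut-vertices are safe.

When nothing is safe, FGC and FVC become 2ECSS and 2VCSS. The known guarantees for the flexible problems are, however, much weaker. Hyatt-Denesik, Jabal Ameli and Sanità [12] obtained $11/7$ for FVC and $10/7$ for FGC. Boyd et al. [6] turn a ratio $\alpha$ for 2ECSS into $4\alpha/(2\alpha+1)$ for FGC, which with [11] is marginally below $10/7$. We know of no other improvement.

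- *How close can FVC and FGC be brought to their classical special cases?*

For $k$-FGC, a ratio $1+O(1/k)$ was claimed in [1]. The authors of [12] found an error in that argument and proved $1+O(1/\sqrt k)$.

- *Is $1+O(1/k)$ achievable for $k$-FGC?*

**Our Results.** Section 2 treats FVC and FGC together. Its only algorithmic tool beyond graph search is maximum $b$-matching, so it also gives a short new proof of the ratio $4/3$ for 2VCSS.

**Theorem 3.** *FVC and FGC have polynomial time $\frac43$-approximation algorithms.*

Section 3 shows that every improvement on $4/3$ for a classical problem yields one for its flexible version.

**Theorem 4.** *Let $1\le\alpha\le\frac43$ and $\varepsilon>0$. A polynomial time $\alpha$-approximation for 2VCSS (resp. 2ECSS) gives a polynomial time $\left(\frac{13\alpha}{9\alpha+1}+\varepsilon\right)$-approximation for FVC (resp. FGC). By [13] and [3], FVC can be approximated within $\frac{273}{205}+\varepsilon$ and FGC within $\frac{65}{49}+\varepsilon$. For small $\varepsilon$ these ratios are below $1.332$ and $1.327$.*

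Section 4 answers the second question.

**Theorem 5.** *$k$-FGC has a polynomial time $\left(1+\frac3{k+1}\right)$-approximation algorithm.*

Ideally, the flexible problems would have the same ratios as the classical ones. We do not prove this. A gap of about $0.02$ remains for FVC, and one of about $0.08$ for FGC.

Our algorithm first computes a *guide*, a family of disjoint paths and cycles that may omit vertices which can later be attached with one edge each. It then grows a solution by ears, and the guide pays for every ear. Matching lower bounds for these problems go back to [7]. Credit arguments, reductions at 2-vertex-cuts and contraction of forced subgraphs appear in [4, 9]. One of our reductions extends the removable 5-cycles of [4]. Ear growth guided by a matching has also been used for strongly connected subgraphs [10].

### 1.1 Preliminaries

Input graphs may have parallel edges, and we assume that $E$ itself is feasible. We write $n=|V|$ and $\mathrm{opt}(G)$ for the optimal value. In FGC we call all vertices safe, and in FVC we call all edges safe. A *failure* is the deletion of at most one unsafe element. Thus $F$ is feasible exactly when $(V,F)$ is connected after every failure. The term *2-connected* refers to vertex connectivity.

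An *open ear* of $A\subseteq V$ is a path between two distinct vertices of $A$ that has inner vertices, all outside $A$. A *closed ear* is a cycle with exactly one vertex in $A$.

A pair $(x,y)$ is a *free arc* if $x$ is a safe vertex and $xy$ is a safe edge. A set *generates* the vertices reachable from it along free arcs, including its own. A *free step* takes a free arc $(x,y)$ with $x\in A$ and $y\notin A$, buys $xy$, and adds $y$ to $A$.

**Definition 6 (Rooted Instance).** A *rooted instance* $(G,uv)$ is a simple 2-connected graph with a specified edge $uv$, whose ends are the *roots*. An *extension* is a set $F\subseteq E-uv$ such that, after any failure in $(V,F)$, every surviving vertex is connected to a surviving root. It is *connecting* if it contains a $u$–$v$ path. We write $c$ for the minimum size of an extension. The instance is *trivial* if $\{u,v\}$ generates $V$.

**Lemma 7.**

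1. *If $F$ is a connecting extension, then $F+uv$ is feasible. If $H$ is feasible, then $H-uv$ is an extension.*
2. *If $A=\{u,v\}$ is grown to $V$ by free steps and $q$ open ears, the edges used form an extension of size $n-2+q$. It is connecting if the first operation is an ear.*
3. *Any extension can be made connecting by adding at most one edge.*

*Proof.* Part 1 follows from the definitions. For part 2, use induction. After a failure, each surviving new vertex is still joined, along the ear or free arc that added it, to a surviving old vertex. For part 3, an extension that is not connecting has two components, and $G-uv$ is connected. ∎

## 2 $\frac43$-Approximation for FVC and FGC

We first exclude two configurations at 2-vertex-cuts. Let $G$ be simple and 2-connected. A *side at $\{y,z\}$* is the vertex set $K$ of a component of $G-\{y,z\}$. Let $G_K$ be $G[K\cup\{y,z\}]$ with the edge $yz$ added if it is missing. Then $(G_K,yz)$ is a rooted instance. We call $K$ *stiff* if

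- in FVC, both $y$ and $z$ are unsafe;
- in FGC, $(G_K,yz)$ is nontrivial.

In both problems, the rooted instance of a stiff side is nontrivial. The definition also gives the following.

**Observation 8.** *Let $K,K'$ be sides at $\{y,z\}$. If $K$ is not stiff, then $\{y,z\}$ generates every vertex of $K$ that is adjacent to both $y$ and $z$. If $K$ is stiff and $K'$ is not, then the problem is FGC and $\{y,z\}$ generates all of $K'$.*

**Definition 9 (Reducible Pair).** Disjoint stiff sides $K$ at $\{y,z\}$ and $K'$ at $\{y,z'\}$ form a *reducible pair* if either

- (a) $z=z'$; or
- (b) $zz'\in E$, $z\notin K'$, $z'\notin K$, and $G$ stays connected when the vertex $y$ and the edge $zz'$ are deleted.

The *support* of the pair is $K\cup K'$ in case (a) and $K\cup K'\cup\{z,z'\}$ in case (b). A rooted instance is *irreducible* if the support of every reducible pair contains a root.

The next lemma is proved in Appendix A.

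**Lemma 10.** *Let $\frac{13}{10}\le\rho\le\frac32$. Suppose that, for every nontrivial irreducible rooted instance, a connecting extension of size at most $\rho c-\frac12$ can be found in polynomial time. Then the problem (FVC or FGC) has a polynomial time $\rho$-approximation.*

Until the end of Section 3, $(G,uv)$ is a nontrivial irreducible rooted instance.

### 2.1 Guides

The algorithm maintains a *core* $A$, obtained from $\{u,v\}$ by adding open ears. Hence $G[A]$ is a single edge or is 2-connected.

**Definition 11 (Guide).** A *guide* for $A$ is a family $\mathcal P$ of vertex-disjoint paths and cycles of $G$, called *pieces*, such that:

- every piece has a vertex outside $A$, and at most one vertex in $A$, called its *anchor*;
- $A$ and the vertices of the pieces together generate $V$.

A single vertex counts as a path. A *tail* is a path piece whose anchor is one of its ends. The weight of a piece with $|P|$ vertices is

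$$
w(P)=\begin{cases}|P|&\text{for a cycle,}\\ |P|+1&\text{for a tail,}\\ |P|+4&\text{for any other path.}\end{cases}
$$

The weight $w(\mathcal P)$ is the sum of the weights of the pieces. Every piece has weight at least 3.

The key lemma says that three units of weight pay for one ear.

**Lemma 12.** *Given a core and a nonempty guide $\mathcal P$, one can in polynomial time add $q\ge1$ open ears to the core and find a guide for the new core of weight at most $w(\mathcal P)-3q$.*

**Corollary 13.** *Given a guide $\mathcal P$ for $\{u,v\}$, one can find in polynomial time a connecting extension of size at most $n-2+w(\mathcal P)/3$.*

*Proof.* The guide is nonempty because the instance is nontrivial. Apply Lemma 12 until the guide is empty. The core then generates $V$, so we can finish with free steps and apply Lemma 7(2). ∎

### 2.2 Finding the Next Ear

We now prove Lemma 12. We build an ear through one piece $P$ so that the other pieces cause no loss and $P$ alone pays for the ear.

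The *cells* are the pieces and the single vertices that lie in no piece. A cell is *anchored* if it contains a vertex of $A$. A path is *tidy* if every cell containing one of its inner vertices meets it in a common subpath.

A path whose inner vertices lie in unanchored cells not containing its ends can be made tidy. On first entering a cell, walk inside the cell to the last vertex of the path in that cell, and continue from there. This keeps the ends and meets no new cell.

Given a piece $P$, the set $A\setminus V(P)$ is nonempty and induces a connected graph. The component of $G-V(P)$ containing it is the *outer* component, and the other components are *inner*. Every cell other than $P$ lies in one component, and the anchored ones lie in the outer component. We use the following terms.

- An *exit* is a vertex of $P$ with a neighbour in the outer component.
- A *link* $x\sim x'$ joins distinct vertices of $P$. It is an edge of $G$, or a tidy path whose inner vertices lie in one inner component.
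- A *route* from $x\in V(P)$ is a tidy path from $x$ to $A$ that meets $P$ only in $x$ and meets $A$ only in its last vertex. The only anchored cells it may meet are $P$ and the cell of its last vertex. The route from the anchor of $P$ has length zero.
- A pair $\{x,x'\}\subseteq V(P)$ is *good* if there are routes from $x$ and $x'$ that meet no common cell other than $P$. If $P$ has an anchor, we require the pair to consist of the anchor and another vertex. Otherwise we allow $x=x'$.

**Lemma 14.** *We can choose a piece $P$ with the following properties, and compute the routes involved.*

1. *$P$ has a good pair, whose vertices are distinct unless $|P|=1$.*
2. *If $\{x,x'\}$ is good and $z\notin\{x,x'\}$ is an exit, then $\{z,x\}$ or $\{z,x'\}$ is good. If $P$ has an anchor $y$, then $\{z,y\}$ is good for every exit $z\ne y$.*

*Proof.* Suppose first that some piece $P$ has an anchor $y$. Since $G-y$ is connected, there is an exit $z\neq y$. From any such exit, walk through the outer component until an anchored cell is reached. Make this path tidy and continue inside that cell to its vertex in $A$. The result is a route, so $\{y,z\}$ is good.

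Now suppose that no piece is anchored. By 2-connectivity, some open ear of $A$ passes through a piece. After making it tidy, it still meets the first piece $P$ that it entered. Its two parts before and after $P$ show that $P$ has a good pair.

For part 2, let $R,R'$ be the routes from $x,x'$. Walk from $z$ through the outer component until reaching $A$ or a cell met by $R$ or $R'$, and make this path tidy. If the cell reached is met by $R$, continue inside it to the last vertex of $R$ in it, and then follow $R$. This route shares no cell other than $P$ with $R'$, so $\{z,x'\}$ is good. The case of $R'$ is symmetric. If the cell reached is met by neither route, both pairs are good.

Finally, if $x=x'$ and $|P|>1$, there is an exit $z\ne x$ because $G-x$ is connected. Then $\{z,x\}$ is good. ∎

Fix this piece $P$. A *passage* is a path between the vertices of a good pair, made of edges of $P$ and links, in which no two links use the same inner component. A passage and its two routes form an open ear $R$. We add $R$ to the core.

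**Updating the other pieces.** The ear meets any piece $Z\ne P$ in a subpath $S$, possibly empty. If $S$ is nonempty and $Z$ has an anchor, the anchor is an end of $S$.

- If $|S|\le1$, keep $Z$, or discard it if $Z=S$. Its weight does not increase.
- If $|S|\ge2$ and $Z$ is a path, replace $Z$ by the at most two tails left at the ends of $S$. Their weight is at most $|Z|-|S|+4$. If $Z$ was a tail, at most one tail is left, of weight at most $|Z|-|S|+2$. So the weight does not increase.
- If $|S|\ge2$ and $Z$ is a cycle, discard $Z$. If the remaining arc has inner vertices, add it as another open ear. The weight $|Z|\ge3$ pays for it.

**Updating $P$.** A vertex generated by the new core need not stay in the guide. Say that a passage *covers* the vertices generated by its vertex set. It remains to release three units of weight from $P$, plus three for any additional ear. We can do so in each of the following situations, and then we say that the passage *succeeds*.

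- **(S1)** The passage covers $P$. Discard $P$.
- **(S2)** $P$ is a cycle with $|P|\ge6$, and the passage is an arc of $P$ with at least one edge. Discard $P$, and add the other arc as an ear if it has inner vertices.
- **(S3)** $P$ is a path with a subpath $I$, $|I|\geq 2$, such that the passage covers $I$, contains both ends of $I$, and meets $P$ only in $I$. If $P$ is a tail, we require $|I|\ge4$. Otherwise we require that $|I|\ge3$ or that $I$ contains an end of $P$. Replace $P$ by the tails left at the ends of $I$.

In (S3), a tail releases at least $|I|-1$. Any other path releases $|I|$, plus 2 for each of its ends in $I$.

When links are missing, we find sides.

**Observation 15.** *Let $X$ be the vertex set of a subpath of $P$ containing no exit and no anchor. Let $S\subseteq V(P)\setminus X$, and suppose that every link starting in $X$ ends in $X\cup S$. Then $|S|\ge2$. If $|S|=2$, then $X$ and the inner components adjacent to $X$ form a side $K(X)$ at $S$, disjoint from $A$.*

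Indeed, $K(X)$ is connected, its neighbours lie in $S$, and the outer component is disjoint from $K(X)\cup S$. Note also that $K(X)$ and $K(X')$ are disjoint if $X,X'$ are disjoint and not joined by a link.

*Proof of Lemma 12.* We find a successful passage by cases.

**Case 1: $P$ is a cycle.** By (S1) and (S2), we may assume that $|P|\in\{4,5\}$ and that no good pair consists of consecutive vertices of $P$. Let $\{y,z\}$ be good, where $y$ is the anchor if there is one. Let $y,a,z$ be an arc of $P$, and let $X$ be the set of the one or two inner vertices of the other arc.

We claim that either a passage succeeds or $K(\{a\})$ is a stiff side at $\{y,z\}$. By Lemma 14(2), $a$ is not an exit. Suppose there is a link $a\sim b$ with $b\in X$. If $b$ is next to $y$ on $P$, the passage $y,a\sim b,\dots,z$ contains all of $P$. If $b$ is next to $z$, the passage $z,a\sim b,\dots,y$ does. Without such a link, Observation 15 gives the side $K(\{a\})$. If it is not stiff, the arc through $X$ covers $P$ by Observation 8. This proves the claim, and we may assume that $K(\{a\})$ is stiff.

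Suppose $X$ contains no exit. Then $K(X)$ is a second side at $\{y,z\}$. By irreducibility it is not stiff, so the passage $y,a,z$ covers $P$ by Observation 8.

Otherwise, let $z'\in X$ be an exit. By Lemma 14(2), it forms a good pair with $y$ or $z$, and with $y$ if $P$ is anchored. In the unanchored case, exchange the names $y,z$ if necessary, so that $\{y,z'\}$ is good. These two vertices are not consecutive. Hence $P$ is the 5-cycle $y,a,z,z',b$.

Apply the claim to $\{y,z'\}$. Either a passage succeeds, or $K(\{b\})$ is a stiff side at $\{y,z'\}$. In the latter case, $z$ and $z'$ are both exits, so they are joined through the outer component. Thus the connected graph $G-y$ stays connected without the edge $zz'$. Now $K(\{a\})$ and $K(\{b\})$ form a reducible pair of type (b) whose support avoids $A$, a contradiction.

**Case 2: $P$ is a path but not a tail.** If $|P|=1$, (S1) applies. Otherwise, the subpath between the two distinct vertices of a good pair succeeds by (S3), unless they are consecutive and neither is an end. So assume that every such pair has this form. Write $P=\dots,x_{-1},x_0,x_1,x_2,\dots$, where $\{x_0,x_1\}$ is good and $x_0$ is the anchor if there is one.

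We may assume that no $x_j$ with $j\ge2$ is an exit. For anchored $P$ this follows from Lemma 14(2). For unanchored $P$, such an exit forces $j=2$ and makes $\{x_1,x_2\}$ good. Applying Lemma 14(2) to that pair shows that no $x_i$ with $i\le-1$ is an exit, and we reverse the indexing.

Observation 15 with $S=\{x_1\}$ now gives a link $x_i\sim x_j$ with $i\le0$ and $j\ge2$. The passage

$$x_0,x_{-1},\dots,x_i\sim x_j,x_{j-1},\dots,x_1$$

succeeds by (S3).

**Case 3: $P=x_0,x_1,\dots,x_m$ is a tail with anchor $x_0$.** If $x_i$ is an exit with $i\ge3$ or $i=m$, the passage $x_0,\dots,x_i$ succeeds. So assume there is no such exit. By Lemma 14, $x_1$ or $x_2$ is an exit, and hence $m\ge2$.

If $m=2$, then $x_1$ is an exit and Observation 15 gives a link $x_0\sim x_2$. The passage $x_0\sim x_2,x_1$ covers $P$. So let $m\ge3$ and $X=\{x_3,\dots,x_m\}$. Below, $j$ always denotes an index at least 3.

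*Suppose $x_1$ is an exit.* A link $x_0\sim x_j$ gives the successful passage $x_0\sim x_j,\dots,x_1$, so assume there is none. Observation 15 for $X$ and $S=\{x_2\}$ gives a link $x_1\sim x_j$.

- If $x_2$ is an exit, the passage $x_0,x_1\sim x_j,\dots,x_2$ succeeds.
- Otherwise, Observation 15 for $X\cup\{x_2\}$ and $S=\{x_1\}$ gives a link $x_0\sim x_2$. The two links do not use the same inner component, since there is no link $x_0\sim x_j$. The passage $x_0\sim x_2,\dots,x_j\sim x_1$ succeeds.

*Suppose $x_1$ is not an exit.* Then $x_2$ is one. A link $x_1\sim x_j$ gives the successful passage $x_0,x_1\sim x_j,\dots,x_2$, so assume there is none. Then $K(\{x_1\})$ and $K(X)$ are disjoint sides at $\{x_0,x_2\}$ that avoid $A$. By irreducibility, they are not both stiff.

- If $K(\{x_1\})$ is stiff, the passage $x_0,x_1,x_2$ covers $P$ by Observation 8.
- Otherwise $\{x_0,x_2\}$ generates $x_1$. Observation 15 for $X$ and $S=\{x_2\}$ gives a link $x_0\sim x_j$. The passage $x_0\sim x_j,\dots,x_2$ succeeds by (S3) with $I=x_0,\dots,x_j$.

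The argument only examines good pairs supplied by Lemma 14, and all exits and links are found by graph search. It therefore runs in polynomial time. ∎

### 2.3 The Initial Guide

We first extract paths from an optimal extension. Part 3 of the following lemma is needed only in Section 3.

**Lemma 16.** *For some $p\ge1$ and $t\ge0$, there are $p$ vertex-disjoint paths in $G-\{u,v\}$, missing exactly $t$ of its vertices, such that:*

1. *the roots and the paths generate $V$, and $n-2+p\le c$;*
2. *one of the paths can be prolonged, through missed vertices only, to end at a root;*
3. *$G$ has a spanning subgraph with at most $c+t+2$ edges that is 2-connected in FVC, and 2-edge-connected in FGC.*

*Proof.* Let $F^*$ be a minimum extension. Grow a set $X$ from $\{u,v\}$. While $X\ne V$, choose $xy\in F^*$ with $x\in X$ and $y\notin X$. If $(x,y)$ is a free arc, make a free step. Otherwise $x$ or $xy$ is unsafe, so $F^*$ contains a path from $y$ to $X$ avoiding that element. Together with $xy$ it gives an ear, which is open in FVC. Add this ear.

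Suppose we use $p$ ears and $t$ free steps, and take the interiors of the ears as the paths. Nontriviality gives $p\ge1$. We have used $n-2+p$ distinct edges of $F^*$, which proves part 1. The first ear starts at a vertex reached from a root by free steps, which proves part 2.

Let $H$ consist of $uv$ and the edges used. In FVC, an open ear does not increase the number of blocks, so $H$ has at most $t+1$ blocks. As $G$ is 2-connected, we can reduce this number by adding one edge at a time, until one block remains. In FGC, $H$ has at most $t+1$ bridges, and each can be eliminated by adding one edge. This proves part 3. ∎

To compute a guide, we must describe the sets that generate $V$. A *cluster* is either a component of the graph formed by the safe vertices and safe edges, or a single unsafe vertex with no safe neighbour. No free arc enters a cluster from outside. Any vertex of a cluster generates the whole cluster, and every vertex in no cluster is the head of a free arc from a cluster. Hence **a set generates $V$ exactly when it meets every cluster.**

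For a root $r$, construct a graph $\widehat G_r$ with vertex capacities as follows.

1. Delete the other root from $G$. Give $r$ capacity 1 and all other vertices capacity 2.
2. In each cluster containing no root, fix a spanning tree of safe edges. Replace each tree edge $xy$ by a *switch*: two new adjacent vertices of capacity 1, each joined to both $x$ and $y$.
3. Give every non-root vertex $x$ outside those clusters a private switch: two new adjacent vertices of capacity 1, each joined to $x$.

A *$b$-matching* is an edge set $M$ whose degrees are at most the capacities. Let $\mathrm{def}(M)$ be the total unused capacity. A switch *turns off* $x$ if both its vertices are matched to $x$. Let $\mathrm{off}(M)$ be the number of vertices turned off.

We call $M$ *normal* if all switch vertices are matched. If a switch has an unmatched vertex, replace its edges in $M$ by the edge between its two vertices. This does not increase $\mathrm{def}$ or decrease $\mathrm{off}$, so we can always make $M$ normal. In a normal $b$-matching, each switch does one of three things: it uses its own middle edge, it turns off a vertex, or it *transmits* its tree edge $xy$ by sending one edge to each end.

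**Lemma 17.**

1. *A normal $b$-matching $M$ gives a guide for $\{u,v\}$ of weight at most $n-2+2\,\mathrm{def}(M)-\mathrm{off}(M)$.*
2. *For either root $r$, there is a $b$-matching with $\mathrm{def}=2p+1$ and $\mathrm{off}=t$. For some root $r$, there is one with $\mathrm{def}=2p-1$.*

*Proof.* For part 1, take the edges of $G$ that are in $M$ or are transmitted. They form disjoint paths and cycles on the vertices not turned off. Discard $r$ if it is isolated. A root-free cluster with $s$ vertices has only $s-1$ switches, so it is not entirely turned off. We therefore have a guide. Each non-root vertex of the guide contributes 1 to its weight, and each unit of unused capacity at such a vertex contributes 2.

For part 2, take the paths of Lemma 16. In each root-free cluster, root the fixed tree at a vertex of these paths. Turn off each missed vertex of the cluster with the switch of the edge to its parent. Such an edge is not on a path, so the tree edges on the paths can be transmitted. Turn off all other missed vertices with their private switches, and let unused switches take their middle edge. The unused capacity is 2 per path and 1 at $r$.

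If we first prolong one path to a root $r$, as in Lemma 16(2), the same construction leaves unused capacity $2p-1$. ∎

### 2.4 Approximation Factor

*Proof of Theorem 3.* Compute a maximum $b$-matching in each of $\widehat G_u$ and $\widehat G_v$ in polynomial time [17]. Take the one with smaller $\mathrm{def}$ and make it normal. By Lemma 17, it gives a guide of weight at most $n-2+4p-2$. By Corollary 13 and Lemma 16, we obtain a connecting extension of size at most

$$
n-2+\frac{n-2+4p-2}{3}=\frac43(n-2+p)-\frac23\le\frac43c-\frac23. \tag{1}
$$

Now apply Lemma 10 with $\rho=4/3$. ∎

## 3 Improvement below $\frac43$

If the number $t$ in Lemma 16 is small, a classical algorithm already does well. If it is large, we can find a lighter guide. Balancing a classical algorithm against a second one follows [1, 6]. To find the lighter guide we use local search along alternating trails, a method used in [5] for triangle-free 2-matchings.

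**Lemma 18.** *For every fixed integer $L\ge2$, one can find in polynomial time a normal $b$-matching $M$ of $\widehat G_u$ with*

$$2\,\mathrm{def}(M)-\mathrm{off}(M)\le4p+2-\frac t3+\frac{9n}{L}.$$

*Proof.* Let $f=2\,\mathrm{def}-\frac13\mathrm{off}$. Start from any normal $b$-matching $M$. While changing at most $4L$ edges gives a $b$-matching with smaller $f$, make the change and restore normality. The values of $f$ are multiples of $1/3$ of magnitude $O(n)$, so this takes polynomial time.

Let $M^*$ be the first $b$-matching of Lemma 17(2). The total capacity is below $4n$, so $|M^*|\le2n$. At each vertex, pair as many edges of $M\setminus M^*$ as possible with edges of $M^*\setminus M$. This partitions $M\triangle M^*$ into alternating trails.

Along each trail, delete every $L$-th edge of $M^*$, and let $M'$ be what remains of $M^*$. Each deletion raises $f$ by at most $13/3$, so

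$$f(M')\le4p+2-\frac t3+\frac{9n}L.$$

Now $M\triangle M'$ is partitioned into trails $T$ of length at most $4L$. Each $M\triangle T$ is a $b$-matching. Indeed, degrees rise only through edges of $M^*$ that were left unpaired, and then they stay at most the degree in $M^*$.

Since $\mathrm{def}$ is an affine function of the edge set, its changes over all trails sum to $\mathrm{def}(M')-\mathrm{def}(M)$. For a switch, let $\varphi$ indicate whether it turns off a vertex. We claim that

$$
\sum_T\bigl(\varphi(M\triangle T)-\varphi(M)\bigr)\ge\varphi(M')-3\varphi(M). \tag{2}
$$

A switch vertex has capacity 1, so all its changed edges lie on one trail. If $\varphi(M)=1$, at most two trails affect the switch. The sum is then at least $-2$, and (2) holds.

If $\varphi(M)=0$, all terms are nonnegative, and we need only consider $\varphi(M')=1$. If the switch uses its middle edge in $M$, both new edges are paired with that edge. If it transmits in $M$, only one of its two vertices changes partner. In both cases a single trail makes the whole change, and (2) follows.

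Summing over the trails and using local optimality and (2), we get

$$
0\le\sum_T\bigl(f(M\triangle T)-f(M)\bigr)\le2\,\mathrm{def}(M')-2\,\mathrm{def}(M)-\tfrac13\mathrm{off}(M')+\mathrm{off}(M).
$$

That is, $2\,\mathrm{def}(M)-\mathrm{off}(M)\le f(M')$. ∎

*Proof of Theorem 4.* Assume $\varepsilon\le1/6$, and put $\rho=\frac{13\alpha}{9\alpha+1}+\varepsilon$. Then $\frac{13}{10}\le\rho\le\frac32$. We verify the hypothesis of Lemma 10. Recall that $c\ge n-1\ge2$.

If $n-1<3/\varepsilon$, find a minimum connecting extension by enumeration. For $c\le4$, its size is at most $\lfloor(4c-2)/3\rfloor=c$ by (1). For $c\ge5$, its size is at most $c+1$ by Lemma 7(3). Both bounds are at most $\frac{13}{10}c-\frac12$.

Otherwise $c\ge3/\varepsilon$, and we compute two connecting extensions. Apply Lemma 18 with $L=\lceil12/\varepsilon\rceil$, then Lemma 17(1) and Corollary 13. Since $n\le2c$, this gives $F_1$ with

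$$|F_1|\le\frac43c-\frac t9+\frac23+\frac{\varepsilon c}2.$$

Next, run the classical $\alpha$-approximation on $G$, and delete $uv$ from its output if present. The result $F_2$ is a connecting extension, and Lemma 16(3) gives $|F_2|\le\alpha(c+t+2)$. Hence

$$
\min\{|F_1|,|F_2|\}\le\frac{9\alpha|F_1|+|F_2|}{9\alpha+1}\le\frac{13\alpha}{9\alpha+1}\,c+\frac{\varepsilon c}2+1\le\rho c-\frac12. \qquad∎
$$

## 4 $1+O(1/k)$-Approximation for $k$-FGC

We keep the algorithm of [1, 12] and change its analysis. The count is similar to one used by Nutov [15] for a different range of parameters.

Put $\kappa=k+1$. We use two known facts about smallest $\kappa$-edge-connected spanning subgraphs of multigraphs. They can be approximated within $1+2/\kappa$ in polynomial time [8]. On $n_0$ vertices they have at most $\kappa n_0$ edges [14].

*Proof of Theorem 5.* Buy a maximal forest of safe edges, and let $n_0$ be its number of components, including isolated vertices. If $n_0=1$, this is optimal. Otherwise, contract the components to obtain $G'$, and buy an approximate $\kappa$-edge-connected spanning subgraph of $G'$. Every cut now contains a safe edge or $\kappa$ edges, so the solution is feasible.

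Let an optimal solution consist of safe edges $OPT_S$ and unsafe edges $OPT_U$. Let $q\ge n_0\geq2$ be the number of components of $(V,OPT_S)$. At least $\kappa$ edges of $OPT_U$ leave each of these components. Therefore

$$|OPT_S|\ge n-q\qquad\text{and}\qquad q\le\frac2\kappa|OPT_U|.$$

No safe edge crosses a cut of $G'$, so $OPT_U$ is $\kappa$-edge-connected in $G'$. The optimum $m$ for $G'$ thus satisfies $m\le|OPT_U|$, as well as $m/\kappa\le n_0$. Our solution has size at most

$$
n-n_0+\Bigl(1+\frac2\kappa\Bigr)m\le|OPT_S|+q+\Bigl(1+\frac1\kappa\Bigr)m\le|OPT_S|+\Bigl(1+\frac3\kappa\Bigr)|OPT_U|. \qquad∎
$$

With no safe edges, $k$-FGC is the smallest $\kappa$-edge-connected spanning subgraph problem. For an absolute constant $\gamma>0$ and every $\kappa\ge2$, that problem is NP-hard to approximate within $1+\gamma/\kappa$ on multigraphs [8]. So only the constant 3 in Theorem 5 can be improved, unless P = NP.

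## References

1. D. Adjiashvili, F. Hommelsheim, M. Mühlenthaler. Flexible graph connectivity. *Mathematical Programming*, 2022.
2. I. Bansal, J. Cheriyan, L. Grout, S. Ibrahimpur. Extensions of the $(p,q)$-flexible-graph-connectivity model. Preprint, 2022.
3. M. Bosch-Calvo, M. Garg, F. Grandoni, F. Hommelsheim, A. Jabal Ameli, A. Lindermayr. A 5/4-approximation for two-edge connectivity. arXiv:2408.07019.
4. M. Bosch-Calvo, F. Grandoni, A. Jabal Ameli. A 4/3 approximation for 2-vertex-connectivity. arXiv:2305.02240.
5. M. Bosch-Calvo, F. Grandoni, A. Jabal Ameli. A PTAS for triangle-free 2-matching. Preprint, 2023.
6. S. Boyd, J. Cheriyan, A. Haddadan, S. Ibrahimpur. Approximation algorithms for flexible graph connectivity. *Mathematical Programming*, 2024.
7. J. Cheriyan, R. Thurimella. Approximating minimum-size $k$-connected spanning subgraphs via matching. *SIAM Journal on Computing*, 2000.
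8. H. N. Gabow, M. X. Goemans, É. Tardos, D. P. Williamson. Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding. *Networks*, 2009.
9. M. Garg, F. Grandoni, A. Jabal Ameli. Improved approximation for two-edge-connectivity. arXiv:2209.10265.
10. M. Hajiaghayi, C. Yun. Breaking long-standing barriers for minimum strongly connected spanning subgraphs. arXiv:2611.35563.
11. F. Hommelsheim, A. Lindermayr, Z. Liu. A better-than-5/4-approximation for two-edge connectivity. arXiv:2509.19655.
12. D. Hyatt-Denesik, A. Jabal Ameli, L. Sanità. Improved approximations for flexible network design. ESA 2024; arXiv:2404.08972.
13. A. Jabal Ameli, Y. Kobayashi, T. Noguchi. An approximation algorithm for 2-vertex-connectivity via cycle-restricted 2-edge-covers. arXiv:2605.10058.
14. H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. *Algorithmica*, 1992.
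15. Z. Nutov. Improved approximation algorithms for some capacitated $k$ edge connectivity problems. arXiv:2307.01650.
16. A. Sebő, J. Vygen. Shorter tours by nicer ears. *Combinatorica*, 2014.
17. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

## Appendix A: Proof of Lemma 10

We give a recursive algorithm and prove its guarantee by induction on the number of edges. Instances with $n\le4$ are solved by enumeration.

**Cut-vertices.** Every cut-vertex of $G$ is safe, since the instance is feasible. An edge set is feasible exactly when its restriction to each block is feasible. So we solve the blocks separately, and may assume that $G$ is 2-connected.

**Parallel edges.** Of two parallel edges $e,e'$, delete one, say $e$, choosing an unsafe one if possible. This preserves the optimum. A solution using only $e$ can use $e'$ instead. A solution using both can drop $e$, unless $e'$ then becomes an unsafe bridge. In that case, 2-connectivity provides a non-parallel edge across the same cut, which can replace $e$. So assume that $G$ is simple.

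**No reducible pair.** Every rooted instance $(G,uv)$ is then irreducible. If one of them is trivial, Lemma 7 gives a feasible solution of size at most $n\le\frac54(n-1)\le\rho\,\mathrm{opt}(G)$.

Otherwise, run the assumed algorithm for each edge $uv$, add $uv$, and keep the smallest result. If $uv$ belongs to an optimal solution, then $c\le\mathrm{opt}(G)-1$. The size is therefore at most

$$1+\rho(\mathrm{opt}(G)-1)-\tfrac12\le\rho\,\mathrm{opt}(G).$$

**A reducible pair exists.** By enumerating triples $y,z,z'$, choose a pair $K,K'$ that minimizes $|K|+|K'|$.

We claim that $(G_K,yz)$ is irreducible. Suppose $G_K$ has a reducible pair with support in $K$. Vertices of $K$ have the same incident edges in $G_K$ and $G$, so its two sides are stiff sides of $G$. The connectivity condition of type (b) also carries over, since the edge $yz$ can be replaced by a path through another component of $G-\{y,z\}$. We get a smaller reducible pair of $G$, a contradiction. The same holds for $K'$.

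Let $c_K,c_{K'}$ be the optima of the two rooted instances, and put $C=c_K+c_{K'}$. The assumed algorithm finds connecting extensions $F_K,F_{K'}$ with

$$|F_K|+|F_{K'}|\le\rho C-1. \tag{3}$$

In any feasible solution of $G$, the edges incident to $K$ form an extension of $(G_K,yz)$, and likewise for $K'$. No edge joins $K$ to $K'$. Hence every feasible solution has at least $C$ edges incident to $K\cup K'$. There are three cases.

*FGC.* Buy $F_K\cup F_{K'}$, and also $zz'$ if $z\ne z'$. By (3), this costs at most $\rho C$. These edges contain a cycle through $y,z,z'$, so they form a feasible solution on $W=K\cup K'\cup\{y,z,z'\}$. Contract $W$, delete loops, and recurse. The union of the two solutions is feasible, and $\mathrm{opt}(G/W)\le\mathrm{opt}(G)-C$. The total size is at most $\rho\,\mathrm{opt}(G)$.

*FVC, type (a).* Obtain $G'$ by replacing $K\cup K'$ with one safe vertex $s$ adjacent to $y$ and $z$. Making the same replacement in an optimal solution shows that $\mathrm{opt}(G')\le\mathrm{opt}(G)-C+2$.

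Every solution of $G'$ contains both edges at $s$, because $y$ and $z$ are unsafe. Solve $G'$ recursively and replace these two edges by $F_K\cup F_{K'}$. The result is feasible. Indeed, after any failure the surviving vertices of $K\cup K'$ reach a surviving vertex of $\{y,z\}$. If both $y$ and $z$ survive, so does one of the two paths joining them through $K$ and $K'$. By (3), the size is at most

$$\rho(\mathrm{opt}(G)-C+2)-2+\rho C-1\le\rho\,\mathrm{opt}(G).$$

*FVC, type (b).* Delete $zz'$ and recurse. It suffices to show that the optimum is unchanged. Let $H$ be an optimal solution containing $zz'$.

Since $y$ and $z$ are unsafe, any vertex of $K$ reaches each of them in $H$ while avoiding the other. So $H$ contains a $y$–$z$ path through $K$. Likewise it contains a $y$–$z'$ path through $K'$.

The graph $H-y$ is connected. If deleting $zz'$ disconnects it, Definition 9(b) provides another edge of $G-y$ joining the two parts. Let $H'$ be $H-zz'$, with this edge added if needed. Then $H'-y$ contains a $z$–$z'$ path. This path avoids $K$ and $K'$, whose only neighbours in $G-y$ are $z$ and $z'$, respectively.

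Thus $H'$ has two internally disjoint $z$–$z'$ paths. Whenever both $z$ and $z'$ survive a failure, one of these paths replaces the edge $zz'$. So $H'$ is feasible, and $|H'|\le|H|$.

Each recursive step either partitions the edge set among the blocks or makes one call on a graph with fewer edges. The running time is therefore polynomial. ∎
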